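\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}
\title{Stationary states of the KPZ equation in two and higher dimensions\\ have no nontrivial continuous Gaussian scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary states of the KPZ equation on $\R^d$, $d\geq2$, with spatially mollified noise of arbitrary strength. For the one-dimensional equation with white noise, the stationary profile is a Brownian motion. We prove that Gaussianity fails in higher dimensions, even asymptotically. If rescaled stationary states have bounded moments of some order greater than two and converge locally uniformly in law to a Gaussian field, then this field is a linear function. The scales and the noise strengths may vary along the sequence, and we assume no isotropy and no value of any exponent. In particular, fractional Brownian fields are excluded, no stationary state is Gaussian, and a stationary state with positive roughness exponent violates Wick's rule at large scales.
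\end{abstract}

\section{Introduction and main results}

Kardar, Parisi and Zhang \cite{KPZ86} proposed the equation
\begin{align}
\partial_t h=\frac12\Delta h+\frac12|\nabla h|^2+\beta\dot{\W}\tag{KPZ}\label{eq:KPZ}
\end{align}
for the height of a growing interface over $\R^d$. Here $\dot\W$ is a space-time white noise. For $d=1$, the solution is the logarithm of the solution of a multiplicative stochastic heat equation, and Brownian motion is invariant up to an additive constant \cite{BG97}; see also \cite{GQ24}. This explicit Gaussian stationary state underlies much of the one-dimensional theory, beginning with the values of the exponents.

For $d\geq2$ the noise has to be mollified. If its strength is small and $d\geq3$, the large-scale fluctuations are Gaussian \cite{MU18,DGRZ20}. For $d=2$, the same is true when the strength tends to zero logarithmically with a subcritical constant \cite{CD20,Gu20,CSZ20}. In the critical window, $e^h$ converges to the critical $2d$ stochastic heat flow $\mathscr Z^\vartheta$ \cite{CSZ23a,Tsa24}. Nakashima \cite{Nak25} showed that the mass of a ball under $\mathscr Z^\vartheta$ has an integrable logarithm, and proposed to obtain a solution of \eqref{eq:KPZ} from the centered logarithms. Such a solution has now been constructed in \cite{B+26}.

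These theorems describe the interface up to the scale at which the nonlinearity becomes effective. Beyond that scale lies the strong coupling regime, which is where the two-dimensional equation with fixed noise strength is expected to live. Its basic object is the stationary state; we refer to \cite{BK18} for the conjectural picture. Simulations for $d=2$ indicate that the stationary height differences over a distance $\ell$ have size $\ell^\alpha$ with $\alpha\approx0.39$ \cite{PP15}, so one expects a continuous scaling limit. The analogy with $d=1$ suggests a fractional Brownian field, whereas the simulations show a persistent skewness \cite{CdN99}. In this paper we prove that the limit cannot be Gaussian.

Fix a probability density $j\in C_c^\infty(\R^d)$ supported in the unit ball. For $\beta>0$, we consider
\begin{align}
\partial_t h=\frac12\Delta h+\frac12|\nabla h|^2+\beta\, j*\dot\W-\frac{\beta^2}2\|j\|_{L^2}^2,\qquad h(0,\cdot)=f.\tag{KPZ$_\beta$}\label{eq:KPZb}
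\end{align}
For $d=2$, diffusive scaling turns the equation mollified at scale $\e$ into \eqref{eq:KPZb} with the same $\beta$. The solution is given by the Feynman--Kac formula
\begin{align*}
h^f(t,x)&=\log\mathbf E_x\left[\mathcal E_t(\omega)e^{f(\omega_t)}\right],\\
\mathcal E_t(\omega)&=\exp\left(\beta\int_0^t\!\!\int_{\R^d}j(\omega_{t-s}-y)\W(\dd s\,\dd y)-\frac{\beta^2}2\|j\|_{L^2}^2t\right),
\end{align*}
where $\omega$ is a Brownian motion started at $x$, with law $\mathbf P_x$ and expectation $\mathbf E_x$. We use $P$ and $E$ for the noise and the initial condition, and $\|\cdot\|_p$ for the norm of $L^p(P)$.

A \emph{stationary state} of \eqref{eq:KPZb} is a continuous random field $f$ with $f(0)=0$, independent of $\W$, with the following properties.
\begin{itemize}
\item For each $x\in\R^d$, the field $f(x+\cdot)-f(x)$ has the law of $f$.
\item For each $t>0$, the variables $h^f(t,x)$ are almost surely finite, and $h^f(t,\cdot)-h^f(t,0)$ has the finite-dimensional distributions of $f$.
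\end{itemize}
For $d=2,3$ and every $\beta$, solutions whose gradient is stationary in space and time were constructed by Dunlap \cite{Dun20}. No formula for their law is known.

We equip $C(\R^d)$ with the topology of locally uniform convergence. Our main result is the following.

\begin{thm}[No Gaussian scaling limit]\label{thm:main}
Let $d\geq2$ and $p>2$. For each $n$, let $f_n$ be a stationary state for some $\beta_n>0$, let $\ell_n\geq1$ and $\sigma_n\geq1$, and set
\begin{align*}
X_n(x)=\frac{f_n(\ell_nx)}{\sigma_n}.
\end{align*}
Suppose that $\sup_n\sup_{|x|\leq1}\|X_n(x)\|_p<\infty$ and that $X_n$ converges in law in $C(\R^d)$ to a field $X$. If $X$ is Gaussian, then $X$ is almost surely a linear function.
\end{thm}

Thus no fractional Brownian field, of any Hurst index, arises as such a limit. Linear limits are trivial, since adding a linear function to a stationary state gives another stationary state. If $f_n=f$ is fixed and $\ell_n\to\infty$, the condition $\sigma_n\geq1$ is no restriction. Indeed, tightness gives $f(x)/\sigma_n=X_n(x/\ell_n)\to0$ in probability, and so $\sigma_n\to\infty$. Since $\beta_n$ may tend to zero, the theorem also applies to strong disorder limits taken from the critical window.

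The constant sequence gives the following statement.

\begin{thm}[No Gaussian stationary state]\label{thm:exact}
For $d\geq2$ and $\beta>0$, no stationary state of \eqref{eq:KPZb} is Gaussian.
\end{thm}

The next consequence does not presuppose any convergence. We write $\kappa_k$ for the joint cumulant of order $k$.

\begin{thm}[Failure of Wick's rule]\label{thm:wick}
Let $d\geq2$ and $\beta>0$. Let $f$ be a stationary state such that $\sup_{0<|x|\leq1}\|f(x)\|_p/|x|<\infty$ for all $p<\infty$, and $f(\ell x)/\ell\to0$ in probability as $\ell\to\infty$ for every $x$. Set $\sigma(\ell)=\sup_{|x|\leq\ell}\|f(x)\|_2$. Then either $\sigma(\ell)=\ell^{o(1)}$, or there is $k\geq3$ such that
\begin{align}
\limsup_{\ell\to\infty}\ \sup_{|x_1|,\dots,|x_k|\leq\ell}\frac{\left|\kappa_k\big(f(x_1),\dots,f(x_k)\big)\right|}{\sigma(\ell)^k}>0.\label{eq:wick}
\end{align}
\end{thm}

\begin{rem}
The closest rigorous results that we know are that $\mathscr Z^\vartheta$ is not a Gaussian multiplicative chaos \cite{CSZ23b}, and that the critical KPZ process with flat initial condition is not Gaussian \cite{B+26}. Both concern a fixed time and a fixed scale. They leave open whether the stationary increments become Gaussian at large scales. For $d=1$, the height is non-Gaussian although its stationary increments are Gaussian. The anisotropic KPZ equation in $d=2$, whose nonlinearity is not convex, also has a Gaussian stationary state \cite{CES21}.
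\end{rem}

\begin{rem}
We do not construct a scaling limit, and we do not exclude the alternative $\sigma(\ell)=\ell^{o(1)}$ in Theorem \ref{thm:wick}. This alternative is the expected one in weak disorder for $d\geq3$, and it is believed never to occur for $d=2$. Limits that exist only as distributions, such as the Gaussian free field, are outside the scope of Theorem \ref{thm:main}. Our estimates are uniform in $\beta$, but they are proved for the mollified equation and not for $\mathscr Z^\vartheta$ itself.
\end{rem}

For the masses of balls studied in \cite{Nak25}, our results support the following picture.

\begin{conjecture}
There is a function $\sigma(\ell)\to\infty$ such that, as $t\to\infty$ and then $\ell\to\infty$, the field
\begin{align*}
x\mapsto\frac1{\sigma(\ell)}\log\frac{\mathscr Z_t^\vartheta(1,B_1(\ell x))}{\mathscr Z_t^\vartheta(1,B_1(0))}
\end{align*}
converges in law to a continuous non-Gaussian field. The same field is the scaling limit of the stationary state of \eqref{eq:KPZb} with zero slope, for $d=2$ and every $\beta>0$.
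\end{conjecture}

\section{Preliminaries}\label{sec:prel}

The main purpose of this section is to show that the spatial size of a stationary state controls the dynamics. If height differences over the distance $\ell$ are of order $\sigma$, then during the time $\ell^2/\sigma$ the noise changes the height by $O(\sigma)$, apart from a constant, and the polymer moves by $O(\ell)$.

Let $f$ be a stationary state and let $t>0$. We write $h=h^f$, and $h'$ for the solution with the same $f$ and an independent noise $\W'$. The polymer measure is
\begin{align*}
\Q^f_{t,x}(\dd\omega)=e^{-h(t,x)}\mathcal E_t(\omega)e^{f(\omega_t)}\mathbf P_x(\dd\omega).
\end{align*}
We set
\begin{align*}
D_x=h(t,x)-h'(t,x),\qquad \psi_t(H)=P(|D_x|>H),\qquad
\Theta_t(r)=E\left[\Q^f_{t,x}\Big(\sup_{s\leq t}|\omega_s-x|>r\Big)\right].
\end{align*}
For a continuous piecewise linear path $a:[0,t]\to\R^d$ with $a_0=0$, we define $\eta_x(a)$ by
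\begin{align}
\log\Q^f_{t,x}\left[\exp\int_0^t\dot a_s\cdot\dd\omega_s\right]=\frac12\int_0^t|\dot a_s|^2\dd s+\eta_x(a).\label{eq:eta}
\end{align}
None of these quantities changes when a constant is added to $f$. Hence $\psi_t$, $\Theta_t$ and the law of $\eta_x(a)$ do not depend on $x$.

The first proposition uses the shear invariance of the noise, a standard tool for the Burgers equation (see \cite{BCK14}).

\begin{prop}\label{prop:shear}
For all $H>0$, $x\in\R^d$ and $a$ as above, we have
\begin{align}
&\psi_t(H)\leq2\exp\left(-\frac{H^2}{4\beta^2\|j\|_{L^2}^2t}\right),\label{eq:gauss}\\
&P\Big(\big|\eta_x(a)-h(t,x+a_t)+h(t,x)\big|>2H\Big)\leq2\psi_t(H),\label{eq:shear}\\
&P\big(|\eta_x(a)|>3H\big)\leq2\psi_t(H)+P\big(|f(a_t)|>H\big),\label{eq:etatail}\\
&P\left(f(x)+f(-x)<-\frac{|x|^2}t-4H\right)\leq4\psi_t(H).\label{eq:semi}
\end{align}
\end{prop}

\begin{proof}
Condition on $f$. Adding $g\in L^2([0,t]\times\R^d)$ to $\dot\W$ changes $\log\mathcal E_t(\omega)$ by at most $\beta\|j\|_{L^2}\sqrt t\,\|g\|_{L^2}$, uniformly in $\omega$. So $D_x$ is a symmetric random variable that is Lipschitz in the Cameron--Martin directions of $(\W,\W')$, with constant $\beta\|j\|_{L^2}\sqrt{2t}$. Gaussian concentration \cite[Section 4.5]{Bog98} gives \eqref{eq:gauss}.

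By the Cameron--Martin formula for $\omega$,
\begin{align*}
Y:=h(t,x)+\eta_x(a)=\log\mathbf E_x\left[\mathcal E_t(\omega+a)e^{f(\omega_t+a_t)}\right].
\end{align*}
Replacing the path $\omega+a$ by $\omega+a_t$ amounts to a deterministic time-dependent spatial translation of $\W$, and this preserves the law of $\W$. Thus, given $f$, the variable $Y$ has the law of $h(t,x+a_t)$. It follows that both $Y-h'(t,x+a_t)$ and $h(t,x+a_t)-h'(t,x+a_t)$ have the law of $D_0$. This proves \eqref{eq:shear}. By stationarity $h(t,x+a_t)-h(t,x)$ has the law of $f(a_t)$, which gives \eqref{eq:etatail}.

Finally, take $a_s=sx/t$. By the Cauchy--Schwarz inequality, the left-hand sides of \eqref{eq:eta} for $a$ and for $-a$ have a nonnegative sum. Hence $\eta_0(a)+\eta_0(-a)\geq-|x|^2/t$. We apply \eqref{eq:shear} to both terms and use that $h(t,x)+h(t,-x)-2h(t,0)$ has the law of $f(x)+f(-x)$. This yields \eqref{eq:semi}.
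\end{proof}

As in \cite{Nak25}, we obtain independence by confining the paths to disjoint tubes.

\begin{prop}\label{prop:tube}
Let $r\geq1$, let $x_1,\dots,x_m$ have mutual distances at least $4r$, and let $c_1,\dots,c_m\in\{-1,1\}$ have sum zero. For $H>0$ and $0<\e\leq1$, we have
\begin{align*}
\psi_t\big(2H+(m+1)\e\big)\leq4P\left(\Big|\sum_{i=1}^mc_if(x_i)\Big|>H\right)+\frac{12m}{\e}\Theta_t(r).
\end{align*}
\end{prop}

\begin{proof}
Define $\hat h_i$ and $\hat h_i'$ by restricting the Feynman--Kac expectations for $h(t,x_i)$ and $h'(t,x_i)$ to the event $\{\sup_{s\le t}|\omega_s-x_i|\leq r\}$. Put $\hat D_i=\hat h_i-\hat h'_i$. We have
\begin{align*}
0\leq h(t,x_i)-\hat h_i=-\log\Big(1-\Q^f_{t,x_i}\Big(\sup_{s\leq t}|\omega_s-x_i|>r\Big)\Big).
\end{align*}
Since $1-e^{-\e}\geq\e/2$, Markov's inequality gives $P(|D_{x_i}-\hat D_i|>\e)\leq4\Theta_t(r)/\e$.

Given $f$, the variable $\hat D_i$ depends only on the two noises in $[0,t]\times B_{r+1}(x_i)$, and these sets are disjoint. So the $\hat D_i$ are conditionally independent and symmetric. Therefore $P(|\hat D_1|>z)\leq2P(|\sum_ic_i\hat D_i|>z)$ for all $z$. Taking $z=2H+m\e$, we obtain
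\begin{align*}
\psi_t\big(2H+(m+1)\e\big)\leq2P\left(\Big|\sum_ic_iD_{x_i}\Big|>2H\right)+\frac{8m+4}{\e}\Theta_t(r).
\end{align*}
It remains to note that $\sum_ic_iD_{x_i}$ is the difference of two variables, each with the law of $\sum_ic_if(x_i)$.
\end{proof}

The next proposition is one half of the KPZ scaling relation, in a form that loses only constants. The idea of comparing heights in distant tubes goes back to work on first-passage percolation \cite{NP95,Cha13}.

\begin{prop}\label{prop:time}
Let $p>2$, $\ell\geq1$ and $\sigma\geq1$. Suppose that $\|f(x)\|_p\leq\sigma$ for $|x|\leq\ell$. There is a constant $C$, depending only on $d$ and $p$, such that for $t\leq T:=\ell^2/\sigma$, $\lambda\geq1$ and $|a_t|\leq\ell$,
\begin{align*}
\psi_t(\lambda\sigma)\leq C\lambda^{-p/2},\qquad P\big(|\eta_x(a)|>\lambda\sigma\big)\leq C\lambda^{-p/2},\qquad\Theta_t(\lambda\ell)\leq C\lambda^{-p}.
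\end{align*}
\end{prop}

\begin{proof}
Put $q=p/2>1$ and
\begin{align*}
M=\max\Big\{\sigma,\ \sup_{H>0}H\psi_t(H)^{1/q}\Big\}.
\end{align*}
This is finite by \eqref{eq:gauss}, and we shall prove $M\leq C\sigma$. The triangle inequality gives $\|f(x)\|_p\leq\sigma(1+|x|/\ell)$ for all $x$. Since $\sqrt{TH}=\ell\sqrt{H/\sigma}$, it follows that
\begin{align}
P(|f(x)|>H)\leq(2A)^p\left(\frac\sigma H\right)^q\qquad\text{if }A\geq1,\ H>0,\ |x|\leq A\sqrt{TH}.\label{eq:ftail}
\end{align}
(For $H<\sigma$ the bound is trivial.)

We first show that
\begin{align}
\Theta_t\big(\sqrt{TH}\big)\leq C_1\left(\frac MH\right)^q\qquad\text{for all }H>0,\label{eq:exit}
\end{align}
where $C_1=C_1(d,p)$. Write $r=\sqrt{TH}$. For $k\geq0$ and $0\leq i<2^k$, let $\zeta_{k,i}$ be the value of $\omega$ at the midpoint of $[i2^{-k}t,(i+1)2^{-k}t]$ minus the average of its values at the two endpoints. If $\omega_0=0$, dyadic interpolation gives
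\begin{align*}
\sup_{s\leq t}|\omega_s|\leq\sqrt d\Big(|\omega_t|_\infty+\sum_{k\geq0}\max_i|\zeta_{k,i}|_\infty\Big).
\end{align*}
Choose $\gamma>0$ with $q(1-2\gamma)>1$, and define $b\in(0,1)$ by $\sqrt d\,b\,(1+\sum_{k\ge0}2^{-\gamma k})=1$. If $\sup_{s\leq t}|\omega_s|>r$, then for one of the $2d$ signed coordinate vectors $u$ we have either $u\cdot\omega_t>br$, or $u\cdot\zeta_{k,i}>b2^{-\gamma k}r$ for some $k,i$.

Each of these events has the form $\{\int_0^tg\cdot\dd\omega>z\}$ with a step function $g$. Suppose $\|g\|_{L^2}^2\leq v$ and take $\dot a=zg/v$. By \eqref{eq:eta}, the $\Q^f_{t,0}$-probability of the event is at most $\exp(-z^2/(2v)+\eta_0(a))$. Put $y=z^2/(12v)$. Using \eqref{eq:etatail} and $M\geq1$, we get
\begin{align}
E\left[\Q^f_{t,0}\Big(\int_0^tg\cdot\dd\omega>z\Big)\right]\leq e^{-3y}+P(\eta_0(a)>3y)\leq C\left(\frac My\right)^q+P(|f(a_t)|>y).\label{eq:chernoff}
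\end{align}
For $u\cdot\zeta_{k,i}$ we take $v=2^{-k}T/4$. Then $a_t=0$ and $y=b^22^{(1-2\gamma)k}H/3$. By the choice of $\gamma$, the sum of \eqref{eq:chernoff} over $u$, $k$ and $i$ is at most $C(M/H)^q$. For $u\cdot\omega_t$ we take $v=T$. Then $|a_t|\leq r$ and $y=b^2H/12$, so \eqref{eq:ftail} bounds the last term of \eqref{eq:chernoff} by $C(\sigma/H)^q$. This proves \eqref{eq:exit}.

Now let $A\geq1$ and $H\geq\sigma$, and put $r=A\sqrt{TH}\geq1$. We apply Proposition \ref{prop:tube} with $\e=1$ to two points at distance $4r$. By \eqref{eq:ftail} and \eqref{eq:exit},
\begin{align*}
H^q\psi_t(5H)\leq4(8A)^p\sigma^q+24C_1A^{-p}M^q.
\end{align*}
This also holds, trivially, for $H<\sigma$. Therefore
\begin{align*}
M^q\leq5^q\big(4(8A)^p\sigma^q+24C_1A^{-p}M^q\big).
\end{align*}
We choose $A=A(d,p)$ so large that the last term can be absorbed, and obtain $M\leq C\sigma$. The three claims now follow from the definition of $M$, from \eqref{eq:etatail} and from \eqref{eq:exit}.
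\end{proof}

We end with two facts on a continuous Gaussian field $X$ with stationary increments and $X(0)=0$. First, its mean is linear, and its covariance has the spectral representation \cite{Yag87}
\begin{align}
\mathrm{Cov}(X(x),X(y))=\int(e^{ik\cdot x}-1)(e^{-ik\cdot y}-1)\,\mathfrak m(\dd k)+x\cdot\mathsf Ay.\label{eq:spec}
\end{align}
Here $\mathsf A$ is a nonnegative definite matrix, and $\mathfrak m$ is a nonnegative symmetric measure on $\R^d\setminus\{0\}$ with $\int(1\wedge|k|^2)\,\mathfrak m(\dd k)<\infty$. Second, $X$ grows at most linearly. We write
\begin{align*}
\|g\|_*=\sup_{y\in\R^d}\frac{|g(y)|}{1+|y|}.
\end{align*}

\begin{prop}\label{prop:growth}
We have $\|X\|_*<\infty$ almost surely.
\end{prop}

\begin{proof}
Let $Y=j*X$. Both $X-Y$ and $\nabla Y$ are stationary continuous Gaussian fields. Fernique's theorem and the Borel--Cantelli lemma give $|X(y)-Y(y)|=O(\sqrt{\log|y|})$. By Morrey's inequality,
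\begin{align*}
|Y(y)-Y(0)|\leq C|y|\left(|y|^{-d}\int_{B_{2|y|}(0)}|\nabla Y|^{2d}\right)^{1/(2d)}.
\end{align*}
By Wiener's ergodic theorem, the average on the right has a finite limit almost surely as $|y|\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Idea of the proof}

Suppose that $X$ is Gaussian, and let $\phi$ belong to its Cameron--Martin space $\mathcal H$. For large $K$, the probability that $X$ looks like $K\phi$ is about $\exp(-K^2\|\phi\|_{\mathcal H}^2/2)$. Such a steep profile moves much faster than the noise can act. We show that in the time $sK^{-1}\ell_n^2/\sigma_n$ it becomes approximately $K\phi_s$, where
\begin{align}
\phi_s=\phi+\frac s2|\nabla\phi|^2.\label{eq:phis}
\end{align}
By stationarity, the new profile cannot be less likely than the old one. So the inviscid equation $\partial_s\phi=\frac12|\nabla\phi|^2$ cannot increase $\|\phi\|_{\mathcal H}^2$. The rate of change of $\|\phi\|_{\mathcal H}^2$ is cubic in $\phi$, and so it must vanish. If $\mathfrak m$ has a density $S$, this means that
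\begin{align}
(k_1\cdot k_2)S(k_1)S(k_2)+(k_2\cdot k_3)S(k_2)S(k_3)+(k_3\cdot k_1)S(k_3)S(k_1)=0\label{eq:formal}
\end{align}
whenever $k_1+k_2+k_3=0$. For $d=1$, the Brownian spectrum $S(k)=k^{-2}$ is a solution. For $d\geq2$, the three vectors can be the sides of an acute triangle, and then the three terms have the same sign.

Two ingredients of this outline are classical. The formal invariance of Brownian motion rests on the same cancellation \cite{HHF85}. The principle that a stationary rate function decreases along the hydrodynamic flow belongs to macroscopic fluctuation theory \cite{BDGJL15}. Our task is to justify the inviscid evolution at the unknown fluctuation scale, and under a conditioning about whose microscopic effect we know nothing. We do so by comparison with an independent, unconditioned stationary state driven by the same noise. Proposition \ref{prop:time} applies to this second solution.

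\subsection{Proof of Theorem \ref{thm:main}}

Multiplying all $\sigma_n$ by a constant, we may assume that $\|X_n(x)\|_p\leq1$ for $|x|\leq1$. Then Proposition \ref{prop:time} applies to $(f_n,\ell_n,\sigma_n)$, with a constant independent of $n$. We assume that $X$ is Gaussian. It has stationary increments, so by Proposition \ref{prop:growth} we can fix $\kappa$ with
\begin{align*}
P(\|X\|_*<\kappa)\geq\frac78.
\end{align*}
For $\nu=\sum_{i=1}^mc_i\delta_{x_i}$ we write $\langle\nu,g\rangle=\sum_ic_ig(x_i)$ and $|\nu|=\sum_i|c_i|$. The following lemma contains the dynamical part of the argument.

\begin{lem}\label{lem:flow}
Let $\phi\in C^2(\R^d)$ have bounded first and second derivatives, and let $\varrho>0$. There are $B\geq1$ and $s_0\in(0,1]$ with the following property. Let $0<s\leq s_0$, and let $\nu=\sum_{i=1}^mc_i\delta_{x_i}\neq0$ with $|x_i|\leq\varrho$ and $\sum_ic_i=0$. Then, with $\phi_s$ as in \eqref{eq:phis}, for all sufficiently large $K$,
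\begin{align*}
P\Big(\langle\nu,X\rangle\geq K\big(\langle\nu,\phi_s\rangle-2Bs^{4/3}|\nu|\big)\Big)\geq\frac34P\big(\|X-K\phi\|_*<\kappa\big).
\end{align*}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a Schwartz function $\mu$ with $\int\mu=0$, put $\hat\mu(k)=\int e^{-ik\cdot y}\mu(y)\dd y$ and
\begin{align*}
\phi_\mu(x)=\int\mathrm{Cov}(X(x),X(y))\mu(y)\dd y.
\end{align*}
By \eqref{eq:spec},
\begin{align}
\nabla\phi_\mu(x)=\int ik\,e^{ik\cdot x}\hat\mu(k)\,\mathfrak m(\dd k)+\mathsf A\int y\mu(y)\dd y.\label{eq:grad}
\end{align}
Since $\hat\mu(0)=0$ and $\hat\mu$ decays rapidly, the first and second derivatives of $\phi_\mu$ are bounded by Schwartz seminorms of $\mu$.

\medskip
\emph{Step 1: a cubic identity.} We claim that
\begin{align}
J(\mu):=\int|\nabla\phi_\mu(x)|^2\mu(x)\dd x=0\label{eq:cubic}
\end{align}
for every real Schwartz function $\mu$ with $\int\mu=0$. By density we may take $\mu\in C_c^\infty$, supported in some ball $B_\varrho(0)$. Since $J(-\mu)=-J(\mu)$, it suffices to exclude $J(\mu)>0$.

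Suppose that $J(\mu)>0$. Write $\phi=\phi_\mu$ and $\xi=\int(X-EX)\mu$. Then $V:=E[\xi^2]=\int\phi\mu$ is positive, because $\phi(x)=E[\xi X(x)]$ does not vanish identically. On the event $\{\|X\|_*<\kappa\}$, the variable $|\xi|$ is bounded by a constant $C$. So the Cameron--Martin formula gives
\begin{align}
P\big(\|X-K\phi\|_*<\kappa\big)=E\left[e^{-K\xi-K^2V/2}:\|X\|_*<\kappa\right]\geq\frac78e^{-K^2V/2-CK}.\label{eq:CM}
\end{align}
Take $B$ and $s_0$ from Lemma \ref{lem:flow}, and fix $s\leq s_0$ so small that
\begin{align*}
\frac s2J(\mu)>2Bs^{4/3}\|\mu\|_{L^1}.
\end{align*}
Partition $B_\varrho(0)$ into finitely many sets of small diameter. Let $\nu$ be obtained by moving the $\mu$-mass of each set to one of its points. Then $\nu$ has total mass zero and $|\nu|\leq\|\mu\|_{L^1}$. Put
\begin{align*}
\Gamma_\nu=\langle\nu,\phi_s\rangle-2Bs^{4/3}|\nu|,\qquad V_\nu=\mathrm{Var}\,\langle\nu,X\rangle.
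\end{align*}
As the mesh tends to zero, $V_\nu\to V$ and $\langle\nu,\phi_s\rangle\to V+\frac s2J(\mu)$. We can therefore fix $\nu$ with $V_\nu>0$, $\Gamma_\nu>0$ and $\Gamma_\nu^2/V_\nu>V$. On the other hand, $\langle\nu,X\rangle$ is Gaussian, so Lemma \ref{lem:flow} and \eqref{eq:CM} give
\begin{align*}
-\frac{\Gamma_\nu^2}{2V_\nu}=\lim_{K\to\infty}\frac1{K^2}\log P\big(\langle\nu,X\rangle\geq K\Gamma_\nu\big)\geq-\frac V2.
\end{align*}
This contradiction proves \eqref{eq:cubic}.

\medskip
\emph{Step 2: the support of the spectral measure.} Let $\Sigma$ be the support of $\mathfrak m$ in $\R^d\setminus\{0\}$, so that $\Sigma=-\Sigma$. We show that any two points of $\Sigma$ are parallel or orthogonal.

Polarize \eqref{eq:cubic}, and extend the resulting trilinear identity to complex functions. By \eqref{eq:grad}, for all $g_1,g_2,g_3\in C_c^\infty(\R^d\setminus\{0\})$, regarded as Fourier transforms, we obtain
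\begin{align}
I(g_1,g_2,g_3)+I(g_2,g_3,g_1)+I(g_3,g_1,g_2)=0,\label{eq:triad}
\end{align}
where
\begin{align*}
I(g_1,g_2,g_3)=\iint(k\cdot k')\,g_1(k)g_2(k')g_3(-k-k')\,\mathfrak m(\dd k)\,\mathfrak m(\dd k').
\end{align*}
This is the rigorous form of \eqref{eq:formal}. Let $k_1,k_2\in\Sigma$ satisfy $k_1\cdot k_2\neq0$ and $k_3:=-k_1-k_2\neq0$. Take $g_i\geq0$ with $g_i(k_i)>0$, supported in a sufficiently small neighborhood of $k_i$. Then the first term of \eqref{eq:triad} is nonzero and has the sign of $k_1\cdot k_2$. This has two consequences.
\begin{itemize}
\item[(a)] We have $k_3\in\Sigma$. Otherwise the other two terms would vanish.
\item[(b)] The products $k_1\cdot k_2$, $k_2\cdot k_3$ and $k_3\cdot k_1$ are not all negative. Otherwise the first term would be negative and the other two nonpositive.
\end{itemize}
By (a) and induction, every positive integer multiple of a point of $\Sigma$ lies in $\Sigma$.

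Suppose that $k,k'\in\Sigma$ are neither parallel nor orthogonal. Changing the sign of $k'$ if necessary, we have $k\cdot k'=-c|k||k'|$ with $0<c<1$. Choose positive integer multiples $k_1$ of $k$ and $k_2$ of $k'$ with $c<|k_1|/|k_2|<1/c$. Then $k_1\cdot k_2<0$, and
\begin{align*}
k_3\cdot k_1=-|k_1|\big(|k_1|-c|k_2|\big)<0,\qquad k_2\cdot k_3=-|k_2|\big(|k_2|-c|k_1|\big)<0.
\end{align*}
This contradicts (b).

Thus $\Sigma$ lies in the union of the axes of some orthonormal basis $u_1,\dots,u_d$. Since $d\geq2$, we conclude that for each $r>0$,
\begin{align}
X(ru_1+ru_2)-X(ru_1)-X(ru_2)+X(0)=0\quad\text{almost surely}.\label{eq:square}
\end{align}
Indeed, this variable has mean zero and variance $\int|e^{irk\cdot u_1}-1|^2|e^{irk\cdot u_2}-1|^2\,\mathfrak m(\dd k)=0$.

\medskip
\emph{Step 3: the remaining fields are linear.} Step 2 still allows, for example, a sum of independent Brownian motions in the coordinates. We exclude such fields by using the spatial independence of the noise once more.

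Let $\psi^{(n)}$ be the function $\psi_t$ of $f_n$ at the time $t=\ell_n^2/\sigma_n$. Let $\lambda\geq1$ and $0<\e\leq1$. We apply Proposition \ref{prop:tube} with $r=\lambda\ell_n$ and $H=\e\sigma_n$ to the corners of the square spanned by $4ru_1$ and $4ru_2$, with the signs of \eqref{eq:square}. The first term on the right-hand side tends to zero by \eqref{eq:square}. Using $\sigma_n\geq1$ and Proposition \ref{prop:time}, we get
\begin{align*}
\limsup_{n\to\infty}\psi^{(n)}(7\e\sigma_n)\leq\frac C\e\lambda^{-p}.
\end{align*}
Letting $\lambda\to\infty$, we find that
\begin{align}
\lim_{n\to\infty}\psi^{(n)}(\e\sigma_n)=0\quad\text{for every }\e>0.\label{eq:nonoise}
\end{align}
Now apply \eqref{eq:semi} with $x=\ell_nw$ and $H=\sigma_n$. It follows that
\begin{align*}
P\big(X(w)+X(-w)<-|w|^2-4\big)\leq\liminf_{n\to\infty}4\psi^{(n)}(\sigma_n)=0.
\end{align*}
A centered Gaussian variable that is bounded below vanishes. By stationarity of the increments and continuity, almost surely $X(x+w)+X(x-w)=2X(x)$ for all $x$ and $w$. Since $X(0)=0$, the field $X$ is linear.
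\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
For $0<s\leq1$, put $\delta=s^{2/3}$ and
\begin{align*}
\Phi(z)=B\big(\delta^2+(|z|_\infty-\delta)_+\big).
\end{align*}
We have $\min\{r^2,r\}\leq\delta^2+2(r-\delta)_+$ for $r\geq0$. Hence we can choose $B\geq1$, depending only on $\phi$, $\varrho$ and $d$, such that
\begin{align}
\big|\phi(x+z)-\phi(x)-\nabla\phi(x)\cdot z\big|+\delta^2(1+|x+z|)\leq\Phi(z)\qquad\text{for }|x|\leq\varrho,\ z\in\R^d.\label{eq:taylor}
\end{align}
Next we choose $s_0$ such that, for $s\leq s_0$,
\begin{align}
s\big(\|\nabla\phi\|_{L^\infty}+B\big)\leq1,\qquad\frac{s^2}2\big(\|\nabla\phi\|_{L^\infty}+B\big)^2\leq sB\delta.\label{eq:s0}
\end{align}
Fix $s$ and $\nu$, and let $K\geq1$ and $R\geq2\sqrt d$. We shall choose $K$ large, then let $n\to\infty$, and finally let $R\to\infty$. We drop the index $n$ from $f_n$, $\ell_n$ and $\sigma_n$, and set
\begin{align*}
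t=\frac sK\cdot\frac{\ell^2}\sigma,\qquad L=\frac{\ell^2}t=\frac{K\sigma}s,\qquad w_i=s\nabla\phi(x_i).
\end{align*}

Let $\tilde f$ be a copy of $f$ independent of $(f,\W)$, and put $\tilde X_n=\tilde f(\ell\,\cdot)/\sigma$. We drive $h^f$ and $h^{\tilde f}$ by the same noise $\W$. Let $\rho_i$ and $\tilde\rho_i$ be the laws of $\omega_t/\ell-x_i$ under $\Q^f_{t,\ell x_i}$ and $\Q^{\tilde f}_{t,\ell x_i}$. Applying \eqref{eq:eta} to $\tilde f$ and the linear path with $a_t=\ell w$, we can write
\begin{align}
\log\int e^{Lw\cdot z}\tilde\rho_i(\dd z)=\frac L2|w|^2+\tilde\eta_i(w).\label{eq:laplace}
\end{align}
By Proposition \ref{prop:time}, $P(|\tilde\eta_i(w)|>\lambda\sigma)\leq C\lambda^{-p/2}$ for $|w|\leq1$.

Let $\mathcal G_n$ be the event that $|\sum_ic_ih^{\tilde f}(t,\ell x_i)|\leq\lambda\sigma$, and that for every $i$ we have $|\tilde\eta_i(w)|\leq\lambda\sigma$ for $w=w_i$ and for $w=w_i+sBu$, where $u$ runs over the $2d$ signed coordinate vectors. These $w$ satisfy $|w|\leq1$ by \eqref{eq:s0}. Moreover, $\sum_ic_ih^{\tilde f}(t,\ell x_i)$ has the law of $\sigma\langle\nu,X_n\rangle$. So we can fix $\lambda$, independently of $K$, $R$ and $n$, such that $P(\mathcal G_n)\geq7/8$. Define
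\begin{align*}
\mathcal A_n&=\big\{|X_n(y)-K\phi(y)|<\kappa(1+|y|)\text{ for all }|y|\leq R+\varrho\big\},\\
\mathcal B_n&=\big\{|\tilde X_n(y)|<\kappa(1+|y|)\text{ for all }|y|\leq R+\varrho\big\}\cap\mathcal G_n,\\
\mathcal C_n&=\big\{\rho_i(|z|\leq R)\geq\tfrac12\text{ for all }i\big\}.
\end{align*}
The event $\mathcal A_n$ depends only on $f$, and $\mathcal B_n$ only on $(\tilde f,\W)$, so they are independent. Proposition \ref{prop:time} gives $P(\mathcal C_n^c)\leq CmR^{-p}$. The conditions on $X_n$ and $\tilde X_n$ define open subsets of $C(\R^d)$. Therefore
\begin{align}
\liminf_{n\to\infty}P(\mathcal A_n\cap\mathcal B_n\cap\mathcal C_n)\geq\frac34P\big(\|X-K\phi\|_*<\kappa\big)-CmR^{-p}.\label{eq:events}
\end{align}

From now on we work on $\mathcal A_n\cap\mathcal B_n\cap\mathcal C_n$, and we assume that
\begin{align}
K\delta^2\geq2\kappa,\qquad KB\geq2\lambda+\log(4d+2).\label{eq:K}
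\end{align}
Put $G_i=\frac L2|w_i|^2=K\sigma\frac s2|\nabla\phi(x_i)|^2$. Since $K\sigma=Ls$, we have
\begin{align*}
e^{K\sigma\Phi(z)}\leq e^{K\sigma B\delta^2}\Big(1+\sum_ue^{LsB(u\cdot z-\delta)}\Big).
\end{align*}
By \eqref{eq:s0}, $\frac12|w_i+sBu|^2\leq sB\delta$. Hence \eqref{eq:laplace} gives
\begin{align}
\int e^{Lw_i\cdot z+K\sigma\Phi(z)}\tilde\rho_i(\dd z)\leq(2d+1)e^{G_i+K\sigma B\delta^2+\lambda\sigma}.\label{eq:upper}
\end{align}
For $|z|>R$ we have $\Phi(z)\geq B\delta^2+B$. So \eqref{eq:upper}, \eqref{eq:K} and $\sigma\geq1$ show that
\begin{align*}
\int_{|z|>R}e^{Lw_i\cdot z}\tilde\rho_i(\dd z)\leq(2d+1)e^{G_i+\lambda\sigma-K\sigma B}\leq\frac12e^{G_i-\lambda\sigma}.
\end{align*}
By \eqref{eq:laplace}, the integral over $\{|z|\leq R\}$ is therefore at least $\frac12e^{G_i-\lambda\sigma}$. The Cauchy--Schwarz inequality and \eqref{eq:upper} now yield
\begin{align}
\int_{|z|\leq R}e^{Lw_i\cdot z-K\sigma\Phi(z)}\tilde\rho_i(\dd z)\geq\frac{\left(\int_{|z|\leq R}e^{Lw_i\cdot z}\tilde\rho_i(\dd z)\right)^2}{\int e^{Lw_i\cdot z+K\sigma\Phi(z)}\tilde\rho_i(\dd z)}\geq\frac{e^{G_i-K\sigma B\delta^2-3\lambda\sigma}}{8d+4}.\label{eq:lower}
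\end{align}

The two polymer measures differ only through the weight of the endpoint. Hence
\begin{align}
\rho_i(|z|\leq R)\,e^{h^f(t,\ell x_i)-h^{\tilde f}(t,\ell x_i)}=\int_{|z|\leq R}e^{\sigma(X_n-\tilde X_n)(x_i+z)}\tilde\rho_i(\dd z).\label{eq:compare}
\end{align}
The first factor on the left lies in $[\frac12,1]$. By the definitions of $\mathcal A_n$ and $\mathcal B_n$, together with \eqref{eq:K} and \eqref{eq:taylor},
\begin{align*}
\big|\sigma(X_n-\tilde X_n)(x_i+z)-K\sigma\phi(x_i)-Lw_i\cdot z\big|\leq K\sigma\Phi(z)\qquad\text{for }|z|\leq R.
\end{align*}
We insert \eqref{eq:upper} and \eqref{eq:lower} in \eqref{eq:compare}, take logarithms and divide by $\sigma\geq1$. This gives
\begin{align*}
\left|\frac{h^f(t,\ell x_i)-h^{\tilde f}(t,\ell x_i)}\sigma-K\phi_s(x_i)\right|\leq KBs^{4/3}+3\lambda+\log(8d+4).
\end{align*}
Multiply by $c_i$, sum over $i$, and use the first condition in $\mathcal G_n$. If $K$ exceeds a threshold that does not depend on $n$ or $R$, we obtain
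\begin{align*}
\frac1\sigma\sum_ic_ih^f(t,\ell x_i)\geq K\big(\langle\nu,\phi_s\rangle-2Bs^{4/3}|\nu|\big)\qquad\text{on }\mathcal A_n\cap\mathcal B_n\cap\mathcal C_n.
\end{align*}
Since $f$ is a stationary state and $\sum_ic_i=0$, the left-hand side has the law of $\langle\nu,X_n\rangle$. We let $n\to\infty$, using \eqref{eq:events} and the portmanteau theorem for a closed half-line. Letting $R\to\infty$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:wick}}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Suppose that $f$ is a Gaussian stationary state. The proof of Theorem \ref{thm:main} applies to the constant sequence $f_n=f$, with $\ell_n=1$ and $\sigma_n$ equal to a large constant $\sigma$. Then \eqref{eq:nonoise} says that $D_0=0$ almost surely for $t=1/\sigma$. In other words, given $f$, the variable $h^f(t,0)$ is almost surely constant. However, adding a strictly positive $L^2$ function to $\dot\W$ preserves null sets and strictly increases every $\mathcal E_t(\omega)$, hence also $h^f(t,0)$. This is a contradiction.
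\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wick}]
The hypotheses give $\|f(x)\|_p\leq C_p|x|$ for all $x$ and $p$. By uniform integrability, $f(\ell x)/\ell\to0$ in $L^1$, and so $E[f(x)]=0$. The function $\sigma$ is continuous and nondecreasing. It is positive, since otherwise $f\equiv0$, which Theorem \ref{thm:exact} excludes.

Suppose that both alternatives fail. Moments are polynomials in cumulants, so the failure of \eqref{eq:wick} for all $k\geq3$ gives
\begin{align}
\sup_{|x|\leq r}\|f(x)\|_p\leq C_p\sigma(r)\qquad\text{for }r\geq1,\ p<\infty.\label{eq:moments}
\end{align}

We first show that $\sigma$ grows sublinearly. Take $t=|x|^{4/3}$ in \eqref{eq:semi} and \eqref{eq:gauss}. Then the negative part of $f(x)+f(-x)$ has mean at most $C|x|^{2/3}$. This variable is centered and has the law of $f(2x)-2f(x)$. So $\|f(2x)-2f(x)\|_1\leq C|x|^{2/3}$. The identity
\begin{align*}
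f(x)=\sum_{k\geq0}2^{-k-1}\big(2f(2^kx)-f(2^{k+1}x)\big)
\end{align*}
holds in $L^1$, and yields $\|f(x)\|_1\leq C|x|^{2/3}$. Combining \eqref{eq:moments} with $\|\cdot\|_2\leq\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$, we conclude that $\sigma(r)\leq Cr^{2/3}$ for $r\geq1$.

Next we select good scales. Since the first alternative fails, there is $\alpha\in(0,\frac34)$ such that $\sigma(r)/r^\alpha$ is unbounded on $[1,\infty)$. Choose $r_n\to\infty$ such that $r_n$ maximizes $\sigma(r)/r^\alpha$ on $[1,r_n]$. Then choose $\ell_n$ maximizing $\sigma(r)/r^{3/4}$ on $[r_n,\infty)$, and put $\sigma_n=\sigma(\ell_n)$. These choices give
\begin{align*}
\sigma(r)\leq\sigma_n\max\big\{(r/\ell_n)^\alpha,(r/\ell_n)^{3/4}\big\}\qquad\text{for all }r\geq1.
\end{align*}
In particular, $\sigma_n\geq\sigma(1)\ell_n^\alpha\to\infty$. Let $X_n=f(\ell_n\,\cdot)/\sigma_n$. We use \eqref{eq:moments} when $|x-y|\geq1/\ell_n$, and $\|f(z)\|_p\leq C_p|z|$ otherwise. This gives
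\begin{align}
\|X_n(x)-X_n(y)\|_p\leq C_p\max\big\{|x-y|^\alpha,|x-y|^{3/4}\big\}\qquad\text{for all }x,y\text{ and }p<\infty.\label{eq:holder}
\end{align}

By Kolmogorov's criterion, a subsequence of $X_n$ converges in law in $C(\R^d)$ to a field $X$, and all joint moments converge. We have $\sigma(R\ell_n)\leq R^{3/4}\sigma_n$ for $R\geq1$, and \eqref{eq:wick} fails. Hence all joint cumulants of $X$ of order at least three vanish, and $X$ is Gaussian. By Theorem \ref{thm:main}, $X$ is linear. Letting $|x|\to\infty$ in the limit of \eqref{eq:holder}, we see that $X=0$. But $\sup_{|x|\leq1}\|X_n(x)\|_2=1$, and the functions $x\mapsto\|X_n(x)\|_2$ are equicontinuous by \eqref{eq:holder}. Therefore $\sup_{|x|\leq1}\|X(x)\|_2=1$, which is a contradiction.
\end{proof}

\end{document}
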